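\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,dsfont,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\1}{\mathds{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ex}{^{\mathrm{ex}}}
\newcommand{\Hin}{H^{\mathrm{in}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
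\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[The optimal rate in the classical LDA]{Classical Density Functional Theory: The Optimal Rate in the Local Density Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the difference between the lowest free energy of a classical gas of given density $\rho$ and the local functional $\int f_T(\rho)$, for superstable short-range interactions, at any temperature and without assuming that $\rho$ is bounded. For a smooth profile dilated by a factor $L$ and an interaction decaying fast enough, the error is $O(L^{d-2/3})$ in both the canonical and the grand-canonical ensembles. In every dimension we construct an interaction for which this exponent cannot be improved at $T=0$. To handle the canonical case we show that, for all bounded densities, the two ensembles differ by at most a surface term, up to logarithms.
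\end{abstract}

\maketitle
\tableofcontents

In classical Density Functional Theory an inhomogeneous fluid is described by its one-particle density $\rho$. The interaction enters through the lowest free energy that a state of density $\rho$ can have at temperature $T$. This is denoted by $F_T[\rho]$ when the number of particles is fixed and by $G_T[\rho]$ when it may fluctuate. Most practical approximations of these functionals~\cite{Evans} start from the \emph{Local Density Approximation} (LDA)
\[
F_T[\rho]\approx G_T[\rho]\approx\int_{\R^d}f_T\big(\rho(x)\big)\,\rd x,
\]
in which $f_T$ is the free energy per unit volume of the homogeneous gas.

For Coulomb and Riesz interactions the LDA was justified by Lewin, Lieb and Seiringer~\cite{LLS18,LLS20} and by Cotar and Petrache~\cite{CP}. See also~\cite{Mietzsch,CL} for smooth positive-type interactions and for periodic densities. General short-range interactions were treated by Jex, Lewin and Madsen~\cite{JLM}, building on their universal bounds~\cite{JLM0}. Their estimate is, to our knowledge, the best one available in this setting, and it has three limitations. First, it requires $\sqrt\rho\in L^1\cap L^\infty$, with a constant that grows at least exponentially with $\|\rho\|_\infty$. Second, it concerns $G_T$ only. For $F_T$, convergence is obtained in~\cite{JLM} for constant densities, without a rate. Third, for a smooth profile $\rho(x/L)$ it gives the error $O(L^{d-2/7+\eps})$. The authors of~\cite{JLM} expected that the first two limitations could be lifted.

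In this paper we lift both, and we determine the optimal exponent. We prove an estimate for $G_T$ which holds for unbounded densities and implies the one of~\cite{JLM}. We then compare $F_T[\rho]$ with $G_T[\rho]$, with no regularity assumption on $\rho$. Together these results give the error $O(L^{d-2/3})$ in both ensembles. One might have hoped for the surface order $L^{d-1}$, but we show that $2/3$ is the best exponent valid in this class of interactions. It comes from the balance between a boundary cost $1/\ell$ and a convexity cost $(\ell/L)^2$, for grains of size $\ell$.

Like~\cite{LLS18,LLS20,JLM}, we average over the position of a tiling, an idea going back to~\cite{CLY,GS}, and we separate the tiles by corridors as in~\cite{Ruelle}. Superstability alone then controls the interaction between tiles, so that the positive-temperature Ruelle bounds~\cite{Ruelle70} used in~\cite{JLM} are not needed. The trial states are corrected by deleting and inserting particles, at a cost which is linear in the number of particles concerned. To fix the total number of particles, we let two copies of the system exchange parts of their configurations.

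The results are stated in Section~\ref{sec:main}. Section~\ref{sec:apriori} contains the \emph{a priori} estimates, including a local upper bound on $F_T$ which improves the one of~\cite{JLM0}. The grand-canonical LDA is proved in Section~\ref{sec:lda} and the two ensembles are compared in Section~\ref{sec:can}. Section~\ref{sec:opt} is about optimality. A deterministic bound of Ruelle type is derived in Appendix~\ref{app}.

\section{Main results}\label{sec:main}

\subsection{Free energies at given density}

\subsubsection{Interaction potential $w$}
A \emph{configuration} $X$ is a finite collection of points $x_j\in\R^d$, $d\geq1$. We call $\#X$ their number and $n_a=n_a(X)$ the number of those lying in the \emph{cell} $a+[0,1)^d$, $a\in\Z^d$. The energy is $H(X)=\sum_{j<k}w(x_j-x_k)$. We write $\jb{x}=1+|x|$.

\begin{assumption}[on $w$]\label{ass}
The function $w:\R^d\to\R\cup\{+\infty\}$ is even and lower semi-continuous. There are $\kappa>0$, $0\leq\alpha<\infty$ and $s>d$ such that
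\begin{equation}\label{eq:ss}
H(X)\geq\kappa^{-1}\sum_{a\in\Z^d}n_a^2-\kappa\,\#X\qquad\text{for all }X,
\end{equation}
and
\[
-\kappa\jb{x}^{-s}\leq w(x)\leq\kappa W(x),\qquad W(x):=|x|^{-\alpha}\1(|x|<1)+\jb{x}^{-s}.
\]
\end{assumption}

This covers all the potentials of~\cite{JLM}, where a lower bound on the singularity at the origin is also assumed. We do not consider hard cores. Unless stated otherwise, the constants $C,c>0$ depend only on $d$, $w$ and $T$.

\subsubsection{Canonical and grand-canonical free energies}
A \emph{state} $\bP$ is the law of a random configuration, that is, a family of symmetric measures $\bP_n$ on $\R^{dn}$ with total mass one. Its density is defined by $\int u\,\rho_\bP=\E\sum_{x\in X}u(x)$ and is always assumed to be in $L^1(\R^d)$. At temperature $T\geq0$ its free energy is
\[
\cG_T(\bP)=\cU(\bP)+T\sum_{n\geq0}\int_{\R^{dn}}\bP_n\log(n!\,\bP_n),\qquad \cU(\bP)=\E H(X).
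\]
All entropy terms are omitted when $T=0$. We set
\[
\boxed{G_T[\rho]:=\inf_{\rho_\bP=\rho}\cG_T(\bP),\qquad F_T[\rho]:=\inf_{\substack{\rho_\bP=\rho\\ \#X=N\text{ a.s.}}}\cG_T(\bP),}
\]
the second definition requiring $N=\int\rho\in\N$. The size of these energies is governed by the convex function
\[
\Phi(t):=t+\Psi(t),\qquad \Psi(t):=\begin{cases}t^\gamma&\text{if }\alpha\neq d,\\ t^2\log(e+t)&\text{if }\alpha=d,\end{cases}\qquad\gamma:=\max\Big(2,1+\frac\alpha d\Big).
\]
The function $\phi(t):=\Phi(t)/t$ is increasing, and we freely use that
\[
\phi(2t)\leq C\phi(t),\qquad\phi\leq\Phi'\leq C\phi,\qquad |t-t'|\,\phi\big(\max(t,t')\big)\leq|\Phi(t)-\Phi(t')|,
\]
as well as $t^2\leq\Phi(t)$. A density $\rho\geq0$ is called \emph{admissible} if $\Phi(\rho)\in L^1(\R^d)$ and $T\rho\log\rho\in L^1(\R^d)$.

\subsection{The thermodynamic limit}
Let $C_L=[-L/2,L/2)^d$. We use the classical fact (see~\cite{Ruelle} and~\cite[Sec.~1.2]{JLM}) that the limit
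\begin{equation}\label{eq:f}
f_T(t)=\lim_{\substack{L\to\infty\\ N/L^d\to t}}L^{-d}\inf\big\{\cG_T(\bP)\ :\ X\subset C_L\text{ a.s.},\ \E\#X=N\big\}
\end{equation}
exists for all $t\geq0$ and defines a convex function with $f_T(0)=0$. It coincides with the usual canonical free energy per unit volume.

\subsection{The local density approximation}
We measure the variations of $\rho$ by comparing it with its local average. For $\ell\geq1$, let
\[
[u]_\ell(z):=\frac1{\ell^d}\int_{z+C_\ell}u,\qquad e_\ell:=[\rho\log\rho]_\ell-[\rho]_\ell\log[\rho]_\ell\geq0,
\]
and
\[
\eps_\ell:=\begin{cases}\ell^{-1}&\text{if }s>d+1,\\ \ell^{-1}\log(e\ell)&\text{if }s=d+1,\\ \ell^{d-s}&\text{if }d<s<d+1.\end{cases}
\]

\begin{theorem}[Local Density Approximation]\label{thm:lda}
Let $w$ satisfy Assumption~\ref{ass} and let $T\geq0$. There is a constant $C=C(d,w,T)$ such that
\begin{multline}\label{eq:lda}
\left|G_T[\rho]-\int_{\R^d}f_T(\rho)\right|\\
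\leq C\eps_\ell\int_{\R^d}\Phi(\rho)+C\int_{\R^d}\big|\Phi(\rho)-\Phi([\rho]_\ell)\big|+T\int_{\R^d}e_\ell
\end{multline}
for every admissible $\rho$ and every $\ell\geq1$.
\end{theorem}

It was suggested in~\cite{JLM} that an estimate without any bound on $\|\rho\|_\infty$ should hold, with the bulk term $\int\rho+\rho^\gamma+T\rho(\log\rho)_-$. Our bulk term is $\int\rho+\rho^\gamma$, apart from the logarithm at $\alpha=d$ which is already present in the universal bounds of~\cite{JLM0}. The last two terms in~\eqref{eq:lda} are of second order in the variations of $\rho$, as the next statement shows.

\begin{corollary}[Gradient bounds]\label{cor:grad}
Let $u=\Phi(\rho)$. Under the same assumptions,
\begin{multline*}
\left|G_T[\rho]-\int_{\R^d}f_T(\rho)\right|\\
\leq C\eps_\ell\int_{\R^d}u+C\min\left\{\ell\int_{\R^d}|\nabla u|\ ,\ \ell^2\int_{\R^d}\big(|\nabla^2u|+|\nabla\sqrt u|^2\big)\right\},
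\end{multline*}
where $\int|\nabla u|$ stands for the total variation.
\end{corollary}

\begin{proof}
Let $J=[u]_\ell-\Phi([\rho]_\ell)\geq0$, so that $|\Phi(\rho)-\Phi([\rho]_\ell)|\leq|u-[u]_\ell|+J$. The integral of $|u-[u]_\ell|$ is bounded by $C\ell\int|\nabla u|$ and also, the cube being symmetric, by $C\ell^2\int|\nabla^2u|$. Next let
\begin{equation}\label{eq:breg}
\beta(t,t'):=\Phi(t)-\Phi(t')-\Phi'(t')(t-t')\geq0.
\end{equation}
The average of $\beta(\rho(x),\rho(z))$ over $x\in z+C_\ell$ equals $J(z)+\beta([\rho]_\ell(z),\rho(z))$, which is at least $J(z)$. With $m=\max(t,t')$ we have
\[
\beta(t,t')\leq C\frac{\Phi(m)}{m^2}(t-t')^2\leq C\big(\sqrt{\Phi(t)}-\sqrt{\Phi(t')}\big)^2\leq C|\Phi(t)-\Phi(t')|.
\]
Hence $\int J$ is bounded by both $C\ell\int|\nabla u|$ and $C\ell^2\int|\nabla\sqrt u|^2$.

By tensorization of the entropy~\cite[Ch.~4]{BLM}, it suffices to estimate $e_\ell$ on an interval $I$ of length $\ell$. There $\log t\leq t-1$ gives $e_\ell\leq\mathrm{Var}_I(\rho)/[\rho]_\ell$. The variance is at most $[\rho]_\ell\int_I|\rho'|$, and at most $(\int_I|\rho'|)^2\leq4\ell[\rho]_\ell\int_I|(\sqrt\rho)'|^2$. Therefore $\int e_\ell$ is bounded by both $C\ell\int|\nabla\rho|$ and $4\ell^2\int|\nabla\sqrt\rho|^2$. Finally, $|\nabla\rho|\leq|\nabla u|$ and $|\nabla\sqrt\rho|\leq|\nabla\sqrt u|$.
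\end{proof}

\begin{remark}[Comparison with~\cite{JLM}]
Let $s>d+1$, $\rho\leq M$, $p\geq1$, and let $o(z)$ be the essential oscillation of $\rho$ on $z+C_\ell$. Then~\eqref{eq:lda} implies
\[
\left|G_T[\rho]-\int f_T(\rho)\right|\leq\frac{C_{M,p}}{\sqrt\ell}\left(\int\sqrt\rho+\ell^{bp}\int(o/\ell)^p\right),\qquad b=2-\frac1{2p}.
\]
This contains the main theorem of~\cite{JLM}, where $b$ has to be strictly larger. To see it, we check that $|\rho-[\rho]_\ell|$ and $e_\ell$ are pointwise bounded by a multiple of $\ell^{-1/2}(\sqrt\rho+[\sqrt\rho]_\ell)+\ell^{p-1}o^p$. Both are at most $o$, which is enough if $o\geq1/\ell$, or if $o<1/\ell$ and $\rho\geq o$ on the cube. In the remaining case $\rho\leq2o<2/\ell$ on the cube. This settles the first quantity and gives $[\rho]_\ell\leq\sqrt{2o}\,[\sqrt\rho]_\ell$. For the second, use $e_\ell\leq[\rho]_\ell\log(2o/[\rho]_\ell)\leq[\rho]_\ell\log(1/v)+2ov$ with $v=(\ell o)^{p-1}$.
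\end{remark}

We now turn to the canonical ensemble. The following comparison does not involve the variations of $\rho$.

\begin{theorem}[Equivalence of ensembles at fixed density]\label{thm:can}
Let $w$ satisfy Assumption~\ref{ass} and let $T\geq0$. For every admissible $\rho$ with $\int\rho=N\in\N$ and every $M\geq1$,
\begin{equation}\label{eq:can}
0\leq F_T[\rho]-G_T[\rho]\leq C\big(\phi(M)+\log N\big)^3N\eps_{N^{1/d}}+C\int_{\{\rho>M\}}\Phi(\rho).
\end{equation}
In particular, the difference is $O(N^{1-1/d}\log^3N)$ if $s>d+1$ and $\rho\leq M$.
\end{theorem}

\begin{corollary}[Slowly varying densities]\label{cor:rate}
Let $\rho$ be admissible and $\rho^L:=\rho(\cdot/L)$. Let $E_L$ be either $G_T[\rho^L]$ or, for the values of $L$ such that $\int\rho^L\in\N$, $F_T[\rho^L]$. As $L\to\infty$,
\[
E_L-L^d\int_{\R^d}f_T(\rho)=\begin{cases}o(L^d)&\text{in general,}\\ O(L^{d-1/2})&\text{if $s>d+1$ and $\rho\in L^\infty\cap BV$,}\\ O(L^{d-2/3})&\text{if $s>d+1$ and $\rho\in C^2_c$.}\end{cases}
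\]
\end{corollary}

The proof is at the end of Section~\ref{sec:can}. The last exponent is sharp, and so is the power of $N$ in Theorem~\ref{thm:can}.

\begin{theorem}[Optimality]\label{thm:opt}
For every $d\geq1$ there is a bounded, compactly supported $w$, satisfying Assumption~\ref{ass} and the assumptions of~\cite{JLM}, with the following properties at $T=0$.

\smallskip
\noindent\textnormal{(i)} Let $0\leq\rho\in C_c^\infty(\R^d)$ be radial non-increasing with $\rho(0)=1$. For large $L$,
\[
G_0[\rho^L]-L^d\int_{\R^d}f_0(\rho)\geq\begin{cases}c_\rho\,L^{d-2/3}&\text{if }d\geq2,\\ L^{1/3-o(1)}&\text{if }d=1,\end{cases}
\]
with $c_\rho>0$. The same then holds for $F_0$.

\smallskip
\noindent\textnormal{(ii)} For every $N\geq1$ there is a smooth density $\rho\leq1$ of mass $N$ such that $F_0[\rho]-G_0[\rho]\geq\frac14N^{1-1/d}$.
\end{theorem}

The densities in (ii) can be taken so spread out that the right side of~\eqref{eq:lda} is arbitrarily small. Hence~\eqref{eq:lda} is false for $F_T$ in general, and an additional term as in~\eqref{eq:can} is unavoidable. We do not know whether the exponent $2/3$ can be improved at $T>0$ or for smooth potentials, nor whether the logarithms in~\eqref{eq:can} can be reduced.

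\section{A priori estimates}\label{sec:apriori}

\subsection{Excess free energy}
Let $\Pi_\nu$ be the Poisson state of density $\nu$, let $\cH(\cdot\,|\,\cdot)$ be the relative entropy, and let $\cD(\bP):=\cH(\bP|\Pi_{\rho_\bP})\geq0$. We often write a random configuration in place of its law. A direct computation gives
\begin{equation}\label{eq:HD}
\cH(\bP|\Pi_\nu)=\cD(\bP)+\int\Big(\rho_\bP\log\frac{\rho_\bP}{\nu}-\rho_\bP+\nu\Big)\geq\cD(\bP)
\end{equation}
and
\[
\cG_T(\bP)=\cG\ex(\bP)+T\int\rho_\bP(\log\rho_\bP-1),\qquad\boxed{\cG\ex(\bP):=\cU(\bP)+T\cD(\bP).}
\]
We define $G\ex[\rho]$, $F\ex[\rho]$ and $f\ex(t)=f_T(t)-Tt(\log t-1)$ by removing the ideal term in the same way. It cancels in all the differences that we have to estimate.

The relative entropy is convex, does not increase under Markov kernels, and is superadditive with respect to a product measure. This has the following consequences.
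\begin{itemize}
\item $\cD$ does not increase under \emph{thinning}, that is, when each particle $x$ is kept independently with a probability $\theta(x)$.
\item $\sum_k\cD(X\cap Q_k)\leq\cD(X)$ for a partition $(Q_k)$ of $\R^d$, with equality if the pieces are independent.
\item $\cD(X\cup Y)\leq\cH\big((X,Y)\,|\,\Pi_{\rho_X}\otimes\Pi_{\rho_Y}\big)$.
\end{itemize}
Finally, for a state with exactly $N$ particles and a probability density $\mu$,
\begin{equation}\label{eq:stirling}
\cH(\bP|\Pi_{N\mu})-\cH(\bP|\mu^{\otimes N})=\log\frac{N!\,e^N}{N^N}\leq1+\log N\leq N.
\end{equation}

\subsection{Universal bounds}
As in~\cite{CDS,JLM0}, we keep the particles apart by a distance adapted to the density. With $\cM$ the centered Hardy--Littlewood maximal function and $B_1$ the unit ball, let
\[
r_\rho(y):=\big(8|B_1|\,\cM\rho(y)\big)^{-1/d},\qquad\text{so that}\quad\int_{|x-y|<r_\rho(y)}\rho(x)\,\rd x\leq\frac18.
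\]
The function $W\1(|x|\geq r)$ has a radial non-increasing majorant of integral at most $C$, $C\log(e+1/r)$ or $C(1+r^{d-\alpha})$, according to whether $\alpha<d$, $\alpha=d$ or $\alpha>d$. Therefore
\begin{equation}\label{eq:far}
\int_{|x-y|\geq r_\rho(y)}W(x-y)\rho(x)\,\rd x\leq C\phi\big(\cM\rho(y)\big).
\end{equation}
Integrating the weak-type bound $|\{\cM\rho>t\}|\leq Ct^{-1}\int_{\{\rho>t/2\}}\rho$ against $\Psi'(t)\,\rd t$ gives $\int\Psi(\cM\rho)\leq C\int\Psi(\rho)$. Moreover $\rho\leq\cM\rho$ a.e., and $\cM\rho\leq2\cM(\rho\1_{\{\rho>M\}})$ wherever $\cM\rho>2M$. Hence, for $0\leq\sigma\leq\rho$ and $M\geq1$,
\begin{equation}\label{eq:max}
\int\sigma\,\phi(\cM\rho)\leq C\phi(M)\int\sigma+C\int_{\{\rho>M\}}\Phi(\rho).
\end{equation}
In particular $\int\rho\,\phi(\cM\rho)\leq C\int\Phi(\rho)$.

Particles will be inserted one at a time by means of the next lemma. Its proof is a switching argument, of a kind familiar in combinatorics.

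\begin{lemma}[A coupling]\label{lem:coupling}
Let $P$ and $\mu$ be probability measures, and let $B$ be a measurable subset of the product space whose sections, in both variables, all have measure at most $1/4$. Then $P$ and $\mu$ have a coupling $\pi\leq3\,P\otimes\mu$ with $\pi(B)=0$.
\end{lemma}

\begin{proof}
Let $\pi_0=P\otimes\mu$. For $(x,y)\in B$, let $\Gamma_{x,y}$ be the set of the $(x',y')$ such that none of $(x',y')$, $(x,y')$, $(x',y)$ is in $B$. We have $\pi_0(\Gamma_{x,y})\geq1/4$. Consider the measure
\[
\frac{\1_B(x,y)\,\1_{\Gamma_{x,y}}(x',y')}{\pi_0(\Gamma_{x,y})}\,\rd\pi_0(x,y)\,\rd\pi_0(x',y')
\]
and its marginals $\pi_1,\pi_2,\pi_3,\pi_4$ in the variables $(x,y)$, $(x',y')$, $(x,y')$ and $(x',y)$. The first is $\1_B\pi_0$. The other three vanish on $B$ and are at most $\pi_0$, by the bound on the sections. Since $\pi_1+\pi_2$ and $\pi_3+\pi_4$ have the same marginals, $\pi=\pi_0-\pi_1-\pi_2+\pi_3+\pi_4$ has the required properties.
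\end{proof}

\begin{lemma}[Inserting exactly $k$ particles]\label{lem:insert}
Let $\int\rho=N\in\N$ and $1\leq k\leq N$. Let $X$ be a random configuration with $\rho_X\leq\rho$ and $\#X+k\leq2N$ a.s. One can add to $X$ a set $Y$ of $k$ particles, each of law $\mu=\rho/N$, so that $\cD(X\cup Y)\leq\cD(X)+3k$ and the mean of the sum of $W$ over the new pairs is at most $C(k/N)\int\Phi(\rho)$.
\end{lemma}

\begin{proof}
Call $x$ and $y$ \emph{close} if $|x-y|<\min(r_\rho(x),r_\rho(y))$. The points close to a given one have $\rho$-mass at most $1/8$. Suppose that $i<k$ particles have been added. The current configuration $X_i$ has at most $2N$ points and its density is at most $2\rho$. The set of the $(X_i,y)$ such that $y$ is close to a point of $X_i$ thus has sections of measure at most $1/4$, and we draw the next particle $y$ using Lemma~\ref{lem:coupling}. Its conditional law is at most $3\mu$. By~\eqref{eq:far} and~\eqref{eq:max},
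\[
\E\sum_{x\in X_i}W(x-y)\leq\frac6N\iint_{\text{not close}}W(x-y)\rho(x)\rho(y)\,\rd x\,\rd y\leq\frac CN\int\Phi(\rho).
\]
Given $X$, the law of $Y$ is at most $3^k\mu^{\otimes k}$. By~\eqref{eq:stirling} its relative entropy with respect to $\Pi_{k\mu}$ is at most $k\log3+k\leq3k$.
\end{proof}

\begin{proposition}[Universal bound]\label{prop:univ}
If $\Phi(\rho)\in L^1$, there is a state of density $\rho$ such that
\[
\#X\leq\Big\lceil\int\rho\Big\rceil\text{ a.s.},\qquad\E\sum_{j<k}W(x_j-x_k)\leq C\int\Phi(\rho),\qquad\cD(X)\leq C\int\rho.
\]
Consequently $-\kappa\int\rho\leq G\ex[\rho]\leq C\int\Phi(\rho)$, and the same holds for $F\ex[\rho]$ if $\int\rho\in\N$.
\end{proposition}

\begin{proof}
Let $n=\int\rho$. If $n\in\N$, apply Lemma~\ref{lem:insert} to the empty configuration with $k=n$. If $n>1$ is not an integer, thin the state associated with $\rho\lceil n\rceil/n\leq2\rho$. If $n<1$, take one particle of law $\rho/n$ with probability $n$, and none otherwise. Then $\cD=n+(1-n)\log(1-n)\leq n$.
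\end{proof}

For $G_T$ this bound is due to~\cite{JLM0}. The canonical bound~\cite[Thm.~12]{JLM0} contains an additional non-local term at $T>0$, which is thus not needed.

\begin{lemma}[Adding a density]\label{lem:add}
Let $\bP$ be a state and $\sigma\geq0$. By adding at most $2\int\sigma+1$ particles, one can obtain a state $\bP'$ of density $\rho_\bP+\sigma$ such that
\[
\cG\ex(\bP')\leq\cG\ex(\bP)+C\int\Phi(\sigma)+C\int\sigma\,\phi(\cM\rho_\bP).
\]
\end{lemma}

\begin{proof}
Let $X$ have law $\bP$. Let $A(X)$ be the set of the $y$ at distance at least $r_{\rho_\bP}(y)$ from $X$, and $q(y)=\bP(y\in A(X))\geq7/8$. Let $Y$ be independent of $X$ and given by Proposition~\ref{prop:univ} for the density $\sigma/q\leq2\sigma$. Then $Y'=Y\cap A(X)$ has density $\sigma$, and we call $\bP'$ the law of $X\cup Y'$. We have $\E H(Y')\leq C\int\Phi(\sigma)$, and the mean interaction between $X$ and $Y'$ is at most $C\int\sigma\phi(\cM\rho_\bP)$ by~\eqref{eq:far}. Given $X$, the configuration $Y'$ is a restriction of $Y$ and has density at most $2\sigma$. By~\eqref{eq:HD}, its relative entropy with respect to $\Pi_\sigma$ is at most $\cD(Y)+3\int\sigma$. Hence $\cD(\bP')\leq\cD(\bP)+C\int\sigma$.
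\end{proof}

\subsection{Energy per unit volume}
Proposition~\ref{prop:univ}, together with stability and Jensen's inequality, gives $-\kappa t\leq f\ex(t)\leq C\Phi(t)$. As in~\cite{JLM}, convexity gives $f_T(t)/t\leq f_T'(t)\leq(f_T(2t)-f_T(t))/t$, hence $|f_T'(t)-T\log t|\leq C\phi(t)$. Thus
\begin{equation}\label{eq:lip}
|f\ex(t)-f\ex(t')|\leq C|\Phi(t)-\Phi(t')|.
\end{equation}
All the boundary errors will come from the elementary bound
\begin{equation}\label{eq:eps}
\sum_{h\in\Z^d}\jb h^{-s}\min\big(1,\jb h/\ell\big)\leq C\eps_\ell
\end{equation}
and from its analogue for integrals. For instance,
\begin{equation}\label{eq:psi}
\psi_\ell(x):=\int_{\R^d\setminus C_\ell}\jb{x-y}^{-s}\,\rd y\qquad\text{satisfies}\qquad\int_{C_\ell}\psi_\ell\leq C\ell^d\eps_\ell.
\end{equation}
If independent systems of densities $\eta_k$ occupy cubes $z_k+C_\ell$ at mutual distance at least $1$, the inequality $2\eta_k(x)\eta_{k'}(y)\leq\eta_k(x)^2+\eta_{k'}(y)^2$ shows that their mean interaction is at most
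\begin{equation}\label{eq:inter}
\kappa\sum_k\int\eta_k(x)^2\,\psi_\ell(x-z_k)\,\rd x.
\end{equation}

\begin{lemma}[Localization]\label{lem:loc}
For any state and any $\ell\geq1$,
\[
\frac1{\ell^d}\int_{\R^d}\cG\ex\big(X\cap(z+C_\ell)\big)\,\rd z\leq\cG\ex(X)+C\eps_\ell\,\E\sum_an_a^2.
\]
The same holds with $\cG_T$ in place of $\cG\ex$.
\end{lemma}

\begin{proof}
The left side is the average, over the translates of a tiling by cubes of side $\ell$, of the sum of the free energies of the tiles. The entropy $\cD$ is superadditive and the ideal term is additive. Two particles $x,y$ lie in different tiles with probability at most $\min(1,\sqrt d|x-y|/\ell)$, and dropping their interaction costs at most $\kappa\jb{x-y}^{-s}$. We conclude with $2n_an_b\leq n_a^2+n_b^2$ and~\eqref{eq:eps}.
\end{proof}

\begin{lemma}[Lower bound in a cube]\label{lem:cubelow}
Let $\bP$ be a state in $C_\ell$, $\ell\geq1$, and let $t=\ell^{-d}\int\rho_\bP$. Then
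\[
\cG_T(\bP)\geq\ell^df_T(t)-C\ell^{d-1}\Phi(t)-\kappa\int\rho_\bP^2\,\psi_\ell.
\]
\end{lemma}

\begin{proof}
Fill a large cube with independent copies of $\bP$, centered on a grid of mesh $\ell+1$. With $\lambda=(1+1/\ell)^d$, we obtain from~\eqref{eq:f} and~\eqref{eq:inter} that $\ell^d\lambda f_T(t/\lambda)\leq\cG_T(\bP)+\kappa\int\rho_\bP^2\psi_\ell$. Moreover $\lambda f_T(t/\lambda)\geq f_T(t)-C\Phi(t)/\ell$ by~\eqref{eq:lip}.
\end{proof}

\begin{lemma}[Homogeneous states]\label{lem:hom}
For all $m\geq0$ and $\ell\geq1$ there is a state $\bP^m$ of density $m\1_{C_\ell}$ such that
\[
\cG\ex(\bP^m)\leq\ell^d\big(f\ex(m)+C\eps_\ell\Phi(m)\big)
\]
and, for every function $u\geq0$,
\begin{equation}\label{eq:palm}
\E\sum_{j\neq k}u(x_j)\jb{x_j-x_k}^{-s}\leq C\Phi(m)\int_{C_\ell}u.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $m>0$. Let $X_L\subset C_L$ have mean particle number $m(L+\ell)^d$ and free energy $L^df_T(m)+o(L^d)$. From $\cD\geq0$ and Jensen's inequality we get $\cU(X_L)\leq L^df\ex(m)+o(L^d)$. By~\eqref{eq:ss}, it follows that $\E\sum_an_a(X_L)^2\leq CL^d\Phi(m)$ for large $L$.

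Let $\bP^m$ be the law of $(X_L-z)\cap C_\ell$, where $z$ is uniform in $C_{L+\ell}$ and independent of $X_L$. Its density is exactly $m$ on $C_\ell$. By convexity of $\cG_T$ and Lemma~\ref{lem:loc},
\[
\cG_T(\bP^m)\leq\frac{\ell^d}{(L+\ell)^d}\big(L^df_T(m)+o(L^d)+C\eps_\ell L^d\Phi(m)\big),
\]
which gives the first bound when $L$ is large. The left side of~\eqref{eq:palm} is at most $(L+\ell)^{-d}\int_{C_\ell}u$ times the mean of $\sum_{j\neq k}\jb{x_j-x_k}^{-s}$ in $X_L$, and this sum is bounded by $C\sum_an_a^2$.
\end{proof}

The last two lemmas show that $|\ell^{-d}G_T[m\1_{C_\ell}]-f_T(m)|\leq C\eps_\ell\Phi(m)$. For $s>d+1$ this is the surface order $\ell^{-1}$, to be compared with $\ell^{-1/2}$ in~\cite{JLM}.

\section{Proof of Theorem~\ref{thm:lda} on the local density approximation}\label{sec:lda}

The two bounds play dual roles, much like the Berezin--Lieb inequalities. A state of density $\rho$ is compared from below with homogeneous gases of densities $[\rho]_\ell(z)$, whereas homogeneous gases of densities $\rho(z)$ produce a trial state of density $[\rho]_\ell$. In this section we write $\bar\rho=[\rho]_\ell$ and $\Delta=\int|\Phi(\rho)-\Phi(\bar\rho)|$.

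\subsection{Lower bound}
In view of~\eqref{eq:lip}, the lower bound in~\eqref{eq:lda} follows from the next statement.

\begin{proposition}[LDA from below]\label{prop:low}
For $\rho$ admissible and $\ell\geq1$,
\[
G\ex[\rho]\geq\int f\ex(\bar\rho)-C\eps_\ell\int\Phi(\rho)-\int\min\big\{Te_\ell,\,C\Phi(\bar\rho)\big\}.
\]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:univ}, it is enough to consider states of density $\rho$ with $\cG\ex(X)\leq C\int\Phi(\rho)$. Since $\cU\leq\cG\ex$, they satisfy $\E\sum_an_a^2\leq C\int\Phi(\rho)$ by~\eqref{eq:ss}. For $Q=z+C_\ell$, Lemma~\ref{lem:cubelow} reads
\[
\frac{\cG\ex(X\cap Q)}{\ell^d}\geq f\ex(\bar\rho(z))-Te_\ell(z)-\frac C\ell\Phi(\bar\rho(z))-\frac\kappa{\ell^d}\int_Q\rho(x)^2\psi_\ell(x-z)\,\rd x.
\]
By stability, the left side is also at least $-\kappa\bar\rho(z)\geq f\ex(\bar\rho(z))-C\Phi(\bar\rho(z))$. We integrate the better of the two bounds over $z$, and use Lemma~\ref{lem:loc}, \eqref{eq:psi} and $\int\Phi(\bar\rho)\leq\int\Phi(\rho)$.
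\end{proof}

\subsection{Upper bound}

\begin{proposition}[LDA from above]\label{prop:up}
For $\rho$ admissible and $\ell\geq1$,
\[
G\ex[\rho]\leq\int f\ex(\rho)+C\eps_\ell\int\Phi(\rho)+C\Delta+T\int e_\ell.
\]
\end{proposition}

\begin{proof}
\textbf{States in a cube.} We claim that for $m\geq0$ and any density $\eta$ on $C_\ell$, there is a state $\bQ$ of density $\eta$ with
\begin{equation}\label{eq:local}
\cG\ex(\bQ)\leq\ell^d\big(f\ex(m)+C\eps_\ell\Phi(m)\big)+C\int_{C_\ell}|\Phi(\eta)-\Phi(m)|.
\end{equation}
First thin $\bP^m$ with $\theta=\min(1,\eta/m)$. This does not increase $\cD$. Since $1-\theta(x)\theta(y)\leq(1-\theta(x))+(1-\theta(y))$, by~\eqref{eq:palm} it raises the energy by at most $C\phi(m)\int_{C_\ell}(m-\eta)_+$. Then add the density $(\eta-m)_+$ using Lemma~\ref{lem:add}. The thinned density is at most $m$, so this costs at most $C\int(\eta-m)_+\phi(\eta)$. This proves~\eqref{eq:local}.

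\step{The trial state.} Let $\theta=\min(1,\rho/\bar\rho)$, with $\theta=1$ where $\bar\rho=0$, and let $\sigma=(\rho-\bar\rho)_+$. Then $\rho=\theta\bar\rho+\sigma$. With $\lambda=(1+1/\ell)^d$ we define
\[
\boxed{g(x,z):=\theta(x)\rho(z)+\sigma(x),\qquad\eta_z(x):=\lambda\,g(x,z)\,\1_{z+C_\ell}(x).}
\]
The average of $g(x,z)$ over $z\in x+C_\ell$ is $\rho(x)$, so that $(\ell+1)^{-d}\int\eta_z\,\rd z=\rho$.

Let $m(z)$ be $\rho(z)$ rounded up to an integer power of $1+1/\ell$, with $m(z)=0$ if $\rho(z)=0$. Let $\bQ_z$ be the state of density $\eta_z$ given by~\eqref{eq:local} in the cube $z+C_\ell$, with $m=m(z)$. It depends measurably on $z$, because only countably many states $\bP^m$ are used and the other operations are explicit. The trial state is
\[
\bP:=\frac1{(\ell+1)^d}\int_{C_{\ell+1}}\bP_\tau\,\rd\tau,\qquad\bP_\tau:=\bigotimes_{z\in\tau+(\ell+1)\Z^d}\bQ_z.
\]
It has density $\rho$.

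\step{Entropy and interactions.} We bound $\cD(\bP)$ by the average of $\cH(\bP_\tau|\Pi_\rho)$. By~\eqref{eq:HD}, this is the average of $\cD(\bP_\tau)$ plus the integral over $x$ of
\[
\frac1{\ell^d}\int_{x+C_\ell}g(x,z)\log\frac{\lambda g(x,z)}{\rho(x)}\,\rd z\leq\rho(x)\log\lambda+e_\ell(x).
\]
Here we used that $v\mapsto[v\log v]_\ell-[v]_\ell\log[v]_\ell$ is convex, homogeneous of degree one and zero on constants, and that $\theta\leq1$. Since $g(x,z)\leq\rho(z)+\rho(x)$, the interaction between the cubes is on average at most $C\eps_\ell\int\rho^2$, by~\eqref{eq:inter} and~\eqref{eq:psi}. Replacing $\lambda$ by $1$ and $m(z)$ by $\rho(z)$ in~\eqref{eq:local} produces a total error $C\ell^{-1}\int\Phi(\rho)$, by~\eqref{eq:lip}. We arrive at
\[
\cG\ex(\bP)\leq\int f\ex(\rho)+C\eps_\ell\int\Phi(\rho)+T\int e_\ell+C\int I(x)\,\rd x,
\]
where
\[
I(x):=\frac1{\ell^d}\int_{x+C_\ell}\big|\Phi(g(x,z))-\Phi(\rho(z))\big|\,\rd z.
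\]

\step{Estimate on $I$.} The function $J=[\Phi(\rho)]_\ell-\Phi(\bar\rho)\geq0$ satisfies $\int J\leq\Delta$. It is thus enough to show that
\begin{equation}\label{eq:I}
I\leq C|\Phi(\rho)-\Phi(\bar\rho)|+CJ.
\end{equation}
If $\rho(x)\leq\bar\rho(x)$, then $g(x,z)\leq\rho(z)$ and Jensen's inequality gives
\[
I(x)\leq[\Phi(\rho)]_\ell(x)-\Phi(\rho(x))=J(x)+\Phi(\bar\rho(x))-\Phi(\rho(x)).
\]
If $\rho(x)>\bar\rho(x)$, set $t=\rho(z)$ and $t'=\bar\rho(x)$. The integrand is $\Phi(t+\sigma(x))-\Phi(t)$. For $t\leq2(\gamma+1)\rho(x)$ it is at most $C\sigma(x)\phi(\rho(x))$. For larger $t$ it is at most $C\sigma(x)+C\Psi(t)$. In this second case, since $\Psi(t)/t^2$ is non-decreasing, we have $\Psi'(t')\leq(\gamma+1)\Psi(t')/t'\leq\Psi(t)/(2t)$. The function~\eqref{eq:breg} therefore satisfies
\[
\beta(t,t')\geq\Psi(t)-t\Psi'(t')\geq\tfrac12\Psi(t).
\]
The average of $\beta(\rho(z),\bar\rho(x))$ over $z\in x+C_\ell$ is exactly $J(x)$, and $\sigma\phi(\rho)\leq|\Phi(\rho)-\Phi(\bar\rho)|$. This proves~\eqref{eq:I}, hence Proposition~\ref{prop:up} and Theorem~\ref{thm:lda}.
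\end{proof}

\section{Proof of Theorem~\ref{thm:can} on the equivalence of ensembles}\label{sec:can}

In this section $\rho$ is admissible and $\int\rho=N\in\N$. We will turn a grand-canonical state into one whose particle number is almost deterministic. We use
\[
\cA(\bP):=\cU(\bP)+T\cH(\bP|\Pi_\rho).
\]
This functional is convex, is at least $\cG\ex(\bP)$, and is equal to it when $\rho_\bP=\rho$.

\subsection{Two lemmas}

\begin{lemma}[Deleting particles]\label{lem:del}
Let $X'$ be a random subset of a random configuration $X$, and let $\delta=\E\#(X\setminus X')$. Then $\cH(X'|\Pi_\rho)\leq\cH(X|\Pi_\rho)+\delta\log N+1$.
\end{lemma}

\begin{proof}
We may assume that the right side is finite. Let $Y=X\setminus X'$ and $\sigma=\rho_Y$. Let $p,p',p''$ be the densities of the laws of $X,X',Y$ with respect to $\Lambda=e^N\Pi_\rho=\sum_n\rho^{\otimes n}/n!$. With respect to $\Lambda\otimes\Lambda$, the pair $(X',Y)$ has density $p(X'\cup Y)$ times the conditional probability of selecting $Y$, which is at most one. Since the mutual information is non-negative,
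\[
\E\log p'(X')+\E\log p''(Y)\leq\E\log p(X).
\]
By~\eqref{eq:HD}, $-\E\log p''(Y)=N-\cH(Y|\Pi_\rho)\leq\int\sigma\log(e\rho/\sigma)$. Finally, $\sigma\log(e\rho/\sigma)\leq\sigma\log N+\rho/N$.
\end{proof}

\begin{lemma}[Removing small fluctuations]\label{lem:fix}
Let $\bP$ have density $\rho$, with $|\#X-N|\leq k$ a.s. for an integer $k\geq1$. Then
\[
F\ex[\rho]\leq\cG\ex(\bP)+C\min(1,k/N)\int\Phi(\rho)+T(1+\log N).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:univ} we may assume that $\epsilon:=k/N\leq1/2$. Insert $k$ particles with Lemma~\ref{lem:insert}. The resulting state $\bP'$ has density $(1+\epsilon)\rho$ and a number of particles $n\in[N,N+2k]$, and $\cG\ex(\bP')\leq\cG\ex(\bP)+C\epsilon\int\Phi(\rho)$.

Now keep $N$ of the $n$ particles, chosen uniformly. This defines a canonical state $\bP''$ whose density satisfies $|\rho''-\rho|\leq\epsilon\rho$. The energy of a configuration is multiplied on average by $\frac{N(N-1)}{n(n-1)}$, so by stability it increases by at most $Ck$. The same operation maps $\Pi_{(1+\epsilon)\rho}$, conditioned on $n\geq N$, to $(\rho/N)^{\otimes N}$. Hence $\cH(\bP''|(\rho/N)^{\otimes N})\leq\cD(\bP')$ and, by~\eqref{eq:stirling},
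\[
\cA(\bP'')\leq\cG\ex(\bP')+Ck+T(1+\log N).
\]
We correct the density by a convex combination, as in~\cite[Lemma~19]{LLS20}. Write $\rho=(1-2\epsilon)\rho''+2\epsilon\nu$. Then $\int\nu=N$ and $|\nu-\rho|\leq\rho/2$. By Proposition~\ref{prop:univ} and~\eqref{eq:HD}, there is a canonical state $\bQ$ of density $\nu$ with $\cA(\bQ)\leq C\int\Phi(\rho)$. We take $(1-2\epsilon)\bP''+2\epsilon\bQ$ as a trial state and use $\cA(\bP'')\geq-\kappa N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:can}}
Let
\[
K=\phi(M)+\log N,\qquad\ell=\lceil N^{1/d}\rceil,\qquad\Sigma=N\eps_\ell\geq c\,\ell^{d-1}.
\]
Since $\int\Phi(\rho)\leq\phi(M)N+\int_{\{\rho>M\}}\Phi(\rho)$, we may assume $N\geq3$ by Proposition~\ref{prop:univ}. A constant $A\geq1$ will be chosen at the end, and we write $C_A$ for the constants that depend on it. We start from a state of density $\rho$ with $\cA\leq G\ex[\rho]+1$. In Steps 1 to 3 the density can only decrease.

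\step{Step 1: Bounding the local number of particles.} Replace $X$ by a subset $X'$ minimizing $H(X')-AK\#X'$, and let $\delta$ be the mean number of deleted particles. The mean energy decreases by at least $AK\delta$. By Lemma~\ref{lem:del}, the new state satisfies
\begin{equation}\label{eq:step1}
\cA\leq G\ex[\rho]+C-(A-T)K\delta.
\end{equation}
By Lemma~\ref{lem:ruelle} in the appendix, we now have almost surely
\begin{equation}\label{eq:na}
n_a\leq C_AK\qquad\text{for all }a\in\Z^d.
\end{equation}
This property is preserved in Steps 2 and 3.

\step{Step 2: Bounding the total number of particles.} Group the cells into cubic tiles of side $\ell$. For $x$ in the cell $a$, let $\chi(x)$ be the sum of $\jb{a-b}^{-s}$ over the cells $b$ outside the tile of $a$. By~\eqref{eq:eps} and averaging, we can position the tiling so that $\int\chi\rho\leq C\Sigma$.

Let $\Hin$ be the sum of the energies of the tiles, and define $\cA^{\rm in}$ by using $\Hin$ instead of $H$. By~\eqref{eq:na} we have $\cA^{\rm in}\leq\cA+C_AK\Sigma$. We also have $\cA\leq\cA^{\rm in}+C_AK\Sigma$ if the boundary cells of all the tiles are empty. Moreover, by~\eqref{eq:na} and Lemma~\ref{lem:del}, deleting a mean number $\delta'$ of particles raises $\cA^{\rm in}$ by at most $C_AK\delta'+T$.

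We perform three operations. First we empty the boundary cells of the tiles. Since $\chi\geq2^{-s}$ there, this deletes at most $C\Sigma$ particles on average. Next we make the tiles independent, which preserves the density and does not increase $\cA^{\rm in}$. A tile contains at most $C_AK\ell^d$ particles, so now
\[
\E(\#X)^2\leq N^2+C_AK\ell^dN\leq C_AKN^2.
\]
Finally we erase the whole configuration if $\#X>N^2$, which deletes at most $C_AK$ particles on average. In this step the loss of mass is at most $C_AK\Sigma$, and $\cA^{\rm in}$ increases by at most $C_AK^2\Sigma$.

\step{Step 3: Halving the fluctuations.} Cut each tile into $\ell$ parallel slabs of unit width. List all the slabs as $S_1,S_2,\dots$, tile after tile, and in their natural order inside each tile. A slab contains at most $n_*:=\lceil C_AK\ell^{d-1}\rceil$ particles.

Suppose that, in the current state $\bP$, the number $\#X$ lies in an interval $[u,v]\subset[0,N^2]$, and let $m$ be a median of $\#X$. Write $\bP=\frac12(\bP^++\bP^-)$, where $\#X\geq m$ under $\bP^+$ and $\#X\leq m$ under $\bP^-$. Let $(X,X')$ have the law
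\[
\tfrac12\big(\bP^+\otimes\bP^-+\bP^-\otimes\bP^+\big)\leq2\,\bP\otimes\bP.
\]
Then $\frac12(\#X+\#X')$ lies in $[\frac{u+m}2,\frac{v+m}2]$, an interval of length $(v-u)/2$.

For $j\geq0$, let $s_j$ be the map which exchanges the contents of the two configurations in $S_1\cup\dots\cup S_j$. As $j$ increases, the difference of the two particle numbers goes from $\#X-\#X'$ to its opposite, by steps of at most $2n_*$. Let $j$ be the first index at which it is at most $n_*$ in absolute value, and let $(Z,Z')=s_j(X,X')$. By symmetry $Z$ and $Z'$ have the same law, and it has density $\rho_\bP$ because $Z\cup Z'=X\cup X'$. Also $\#Z\leq\max(\#X,\#X')\leq N^2$.

Each $s_j$ is an involution which preserves $\Pi:=\Pi_\rho\otimes\Pi_\rho$. Only the occupied slabs matter, so the map $(X,X')\mapsto(Z,Z')$ is at most $(2N^2+1)$-to-one on the pairs with at most $2N^2$ particles. If $p$ and $p'$ denote the densities of the two pairs with respect to $\Pi$, it follows that $\E[p'(Z,Z')/p(X,X')]\leq2N^2+1$. By superadditivity and Jensen's inequality,
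\begin{align*}
2\cH(Z|\Pi_\rho)\leq\cH\big((Z,Z')|\Pi\big)&\leq\cH\big((X,X')|\Pi\big)+\log(2N^2+1)\\
&\leq2\cH(\bP|\Pi_\rho)+\log(4N^2+2).
\end{align*}

If $j\geq1$ we now empty the slab $S_j$ in $Z$ and $Z'$, and we take the law of $Z$ as the new state. By Lemma~\ref{lem:del}, the relative entropy increases by at most $n_*\log N+1$. To compare $\Hin(Z)+\Hin(Z')$ with $\Hin(X)+\Hin(X')$, we only need to look at the tile containing $S_j$. Emptying $S_j$ in $X$ and $X'$ costs at most $C_AKn_*$. After this, the two sides of $S_j$ are at distance at least $1$. By~\eqref{eq:na} and~\eqref{eq:eps}, the interaction between the two sides, before or after the exchange, is in absolute value at most
\[
C_AK^2\sum_{h\in\Z^d}\jb h^{-s}\,\ell^{d-1}\min(\ell,|h|)\leq C_AK^2\Sigma.
\]
In summary, $\cA^{\rm in}$ has increased by at most $C_AK^2\Sigma$ and the mass has decreased by at most $n_*$. The number of particles now lies in a subinterval of $[0,N^2]$ of length at most $(v-u)/2+2n_*$.

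We repeat this operation $\lceil2\log_2N\rceil\leq CK$ times. The final number of particles lies in an interval of length at most $5n_*$. The final density is $\rho-\sigma$ with $\sigma\geq0$, and by~\eqref{eq:step1}
\begin{equation}\label{eq:step3}
\int\sigma\leq\delta+C_AK^2\Sigma,\qquad\cG\ex\leq\cA\leq G\ex[\rho]-(A-T)K\delta+C_AK^3\Sigma.
\end{equation}

\step{Step 4: Restoring the density.} We add $\sigma$ using Lemma~\ref{lem:add}. Since $\sigma\leq\rho\leq\cM\rho$, the cost is at most $C\int\sigma\phi(\cM\rho)$, which is estimated by~\eqref{eq:max}. The new state has density $\rho$. Its number of particles has mean $N$ and lies in an interval of length at most $5n_*+2\int\sigma+1$. Let $k$ be this length, rounded up. We apply Lemma~\ref{lem:fix}, noting that
\[
\min(1,k/N)\int\Phi(\rho)\leq k\phi(M)+\int_{\{\rho>M\}}\Phi(\rho).
\]
Together with~\eqref{eq:step3} and $\phi(M)\leq K$, this gives
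\[
F\ex[\rho]\leq G\ex[\rho]+(C_0+T-A)K\delta+C_AK^3\Sigma+C\int_{\{\rho>M\}}\Phi(\rho),
\]
where $C_0\geq1$ does not depend on $A$. The choice $A=C_0+T$ concludes the proof.\qed

\subsection{Proof of Corollary~\ref{cor:rate}}
By Theorem~\ref{thm:can}, the difference $F_T[\rho^L]-G_T[\rho^L]$ is $O(L^{d-1}\log^3L)$ if $\rho$ is bounded and $s>d+1$. It is $o(L^d)$ in general, as we see by letting $L\to\infty$ and then $M\to\infty$. It remains to consider $G_T$.

The two rates follow from Corollary~\ref{cor:grad}, with $\ell=L^{1/2}$ and $\ell=L^{2/3}$ respectively. In the second case $u=\Phi(\rho)$ is a non-negative $C^2_c$ function, so $|\nabla u|^2\leq2\|\nabla^2u\|_\infty u$ and $\sqrt u$ is Lipschitz.

For a general $\rho$, take $\ell=\sqrt L$. After scaling, the averages are over cubes of side $h=L^{-1/2}\to0$. We have $e_h\to0$ and $[\rho]_h\to\rho$ a.e., and $\Phi([\rho]_h)\leq[\Phi(\rho)]_h$ with the right side converging in $L^1$. Hence $\Phi([\rho]_h)\to\Phi(\rho)$ in $L^1$, and Proposition~\ref{prop:low} gives the lower bound by dominated convergence. If $\rho$ has compact support, then also $\int e_h\to0$, and Proposition~\ref{prop:up} gives the upper bound. Otherwise we apply this to $\rho\1_{C_R}$ and add the rest with Lemma~\ref{lem:add}. The cost is at most $CL^d\int_{\R^d\setminus C_R}\rho\,\phi(\cM\rho)$, and the integral tends to zero as $R\to\infty$.\qed

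\section{Proof of Theorem~\ref{thm:opt} on optimality}\label{sec:opt}

We use a sticky potential, in the spirit of~\cite{HR}. Its ground states are cubic lattices of many different spacings, and the spacing cannot change without creating defects.

\step{The potential.} If $d\geq2$, let
\[
S=[1,5/4],\qquad V=\{-1,0,1\}^d\setminus\{0\},\qquad R=3/2.
\]
If $d=1$, let $V=\{\pm1,\pm2\}$ and $R=11/4$. To define $S$ in this case we use a theorem of Keleti~\cite{Keleti}: there is a compact subset of $\R$ of Hausdorff dimension one which meets each of its non-trivial translates in at most one point. Such a set contains no non-trivial arithmetic progression of length three. We let $S$ be an affine image of it with $\min S=1$ and $\max S=5/4$.

Let $q=\#V$, $U=\{t^{-d}:t\in S\}$, $u_0=(4/5)^d$ and $g_0(u)=\frac14(u-u_0)_+^2$. Let $g$ be the convex function on $[0,1]$ which equals $g_0$ on $[0,u_0]\cup U$ and is affine on the gaps of $U$. It satisfies $g\geq g_0$ and $0\leq g'\leq1/2$. With $h(t)=t^dg(t^{-d})\in[0,1/4]$ and a large constant $B$, we define
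\[
\boxed{w(x):=\begin{cases}-2+2h(t)/q&\text{if $x=tv$ with $t\in S$, $v\in V$,}\\ B&\text{for all other $x$ with $|x|_\infty<R$,}\\ 0&\text{if }|x|_\infty\geq R.\end{cases}}
\]
This function is even and lower semi-continuous. The lattice $t\Z^d$, $t\in S$, has energy $h(t)-q$ per particle. By~\eqref{eq:f} and the convexity of $f_0$, it follows that
\begin{equation}\label{eq:f0}
f_0(u)\leq g(u)-qu\qquad\text{for }0\leq u\leq1.
\end{equation}

\step{A lower bound on the energy.} A pair of particles is a \emph{bond} if $w<0$ and is \emph{bad} if $w=B$. Two particles with $|x-y|_\infty<1$ always form a bad pair. Let $\mathcal B$ be the number of bad pairs, let $X^\circ$ be the set of the particles belonging to none of them, and let $n_a'=n_a(X\setminus X^\circ)$. We have $n_a\leq\max(1,n'_a)$. The number of bonds with an endpoint outside $X^\circ$ is thus at most
\[
\sum_{|a-b|_\infty\leq3}n_a'n_b\leq C_d\sum_a(n_a')^2\leq4C_d\mathcal B.
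\]
We fix $B=8C_d+1$ and obtain $H(X)\geq H(X^\circ)+\mathcal B$.

A particle $x\in X^\circ$ has, for each $v\in V$, at most one neighbor of the form $x+t_vv\in X^\circ$ with $t_v\in S$. We call $x$ \emph{perfect} if it has all these $q$ neighbors. All the other particles of $X$ are called \emph{defects}, and $D$ is their number.

For a perfect particle, all the $t_v$ are equal to one number $t_x$. Indeed, two points of $X^\circ$ with $|y-y'|_\infty<R$ must form a bond. If $d\geq2$, let $v'$ be obtained from $v\in V$ by changing a zero coordinate into $\pm1$. Then $t_{v'}v'-t_vv$ is a bond vector and has a coordinate of modulus $|t_{v'}-t_v|<1$, which must vanish. These moves and their inverses connect $V$. If $d=1$, we find $t_1+t_{-1}\in2S$ and $2t_{\pm2}-t_{\pm1}\in S$, and we use that $S$ contains no progression.

Sharing the energy of each bond between its two endpoints, we conclude that
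\begin{equation}\label{eq:Hlow}
H(X)+q\#X\geq\mathcal B+D+\sum_{x\text{ perfect}}h(t_x).
\end{equation}
The term $\mathcal B$ shows that $w$ is superstable, both in the sense of~\eqref{eq:ss} and in that of~\cite{JLM}. Two bonded perfect particles have the same $t_x$. Hence the cubes $x+C_{t_x}$, with $x$ perfect, are disjoint.

\step{Subtracting the local free energy.} Let $\rho$ be as in (i). In the rest of the proof of (i), constants may depend on $\rho$. With $g'$ the left derivative and $g'(0)=0$, let
\[
\mu=g'(\rho^L),\qquad p=\mu\rho^L-g(\rho^L),\qquad\beta(u,x)=g(u)-\mu(x)u+p(x)\geq0.
\]
We have $0\leq\mu\leq1/2$ and $h(t)-\mu(x)=t^d\big(\beta(t^{-d},x)-p(x)\big)$. The function $p\geq0$ is bounded, radial non-increasing and supported in a ball of radius $CL$. By the disjointness of the cubes,
\[
\sum_{x\text{ perfect}}t_x^d\,p(x)\leq\int_{\R^d}\sup_{|x-y|_\infty\leq1}p(x)\,\rd y\leq\int p+CL^{d-1}.
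\]
For a state of density $\rho^L$ we have $\E\sum_{x\in X}\mu(x)=\int p+\int g(\rho^L)$. Therefore~\eqref{eq:f0} and~\eqref{eq:Hlow} give
\begin{equation}\label{eq:Gamma}
\cU(\bP)-\int f_0(\rho^L)\geq\E\,\Gamma-CL^{d-1},\qquad\Gamma:=\frac D2+\sum_{x\text{ perfect}}\beta(t_x^{-d},x).
\end{equation}

\step{Proof of (i) for $d\geq2$.} Choose a cube $Q$, with sides parallel to the axes, on which $\rho>u_0$ and $|\partial_1\rho|\geq c$. On $LQ$ we have $\beta(u,x)=\frac14(u-\rho^L(x))^2$ for $u\in U$. Split the perfect particles into maximal chains $x,x+te_1,x+2te_1,\dots$. Each chain is followed by a defect, and different chains are followed by different defects. If a chain has $n$ points in $LQ$, the values of $\rho^L$ at these points are $c/L$-separated. The chain and a quarter of a defect thus contribute at least
\[
\frac14+c\,\frac{n^3-n}{L^2}\geq c\,nL^{-2/3}
\]
to $\Gamma$. The remaining $D/4$ accounts for the defects themselves. Hence $\Gamma\geq cL^{-2/3}\#(X\cap LQ)$. The expectation is at least $cL^{d-2/3}$, and we conclude by~\eqref{eq:Gamma}.

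\step{Proof of (i) for $d=1$.} Let $\delta=L^{-1/3}$. Since $U$ has Hausdorff dimension one, it contains a $\delta$-separated subset with $\delta^{-1+o(1)}$ elements. Split this subset into groups $u_1<\dots<u_5$ of five consecutive elements. To each group associate the interval $J=\{x>0:u_1<\rho^L(x)<u_5\}$. These intervals are disjoint.

The parts of $J$ where $\rho^L<u_2$ and where $\rho^L>u_4$ both have length at least $cL\delta$. On the first part, $\beta(u,x)\geq\frac14(u-u_2)^2\geq\delta^2/4$ for $u\geq u_3$, because $g\geq g_0$ with equality at $u_2$. Similarly, $\beta(u,x)\geq\delta^2/4$ on the second part for $u\leq u_3$. If $J$ contains a particle but no defect, then it is crossed by a chain of constant spacing, which contributes at least $cL\delta^3=c$ to $\Gamma$. In general $J$ contains at most $|J|+1$ perfect particles. In all cases its contribution to $\Gamma$ is therefore at least $c\,\#(X\cap J)/(|J|+1)$, whose mean is bounded below by a positive constant. Summing over the groups gives $\E\,\Gamma\geq L^{1/3-o(1)}$.

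\step{Proof of (ii).} Let $\rho=NL^{-d}\nu(\cdot/L)$, where $\nu\in C_c^\infty$ is a probability density, and let $L\to\infty$ at fixed $N$. Corollary~\ref{cor:grad} with $\ell=\sqrt L$ and~\eqref{eq:f0} give $G_0[\rho]\leq-qN+o(1)$. On the other hand, every line parallel to an axis which contains a perfect particle also contains a defect. By the discrete Loomis--Whitney inequality~\cite{LW}, a configuration of $N$ particles with $D<N$ therefore satisfies $D\geq(N-D)^{1-1/d}$. Thus $D\geq\frac12N^{1-1/d}$ in all cases, and~\eqref{eq:Hlow} gives $F_0[\rho]\geq-qN+\frac12N^{1-1/d}$.\qed

\appendix
\section{A Ruelle bound at zero temperature}\label{app}

Local bounds for ground states follow from Ruelle's method~\cite{Ruelle70}, as is explained in the appendix of~\cite{JLM}. We need a version which only uses minimality with respect to deletions and which is linear in the chemical potential.

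\begin{lemma}\label{lem:ruelle}
Let $\mu\geq1$. Suppose that $H(X)-\mu\#X\leq H(X')-\mu\#X'$ for all $X'\subset X$. Then $n_a(X)\leq C\mu$ for all $a\in\Z^d$.
\end{lemma}

\begin{proof}
Let $Q\subset\Z^d$ be a discrete cube with $R^d$ points. Deleting the particles in the cells of $Q$ and using~\eqref{eq:ss}, we find
\begin{equation}\label{eq:Q}
\kappa^{-1}\sum_{a\in Q}n_a^2\leq(\mu+\kappa)\sum_{a\in Q}n_a+C\sum_{a\in Q,\ b\notin Q}n_an_b\jb{a-b}^{-s}.
\end{equation}
Let $m$ be the maximum of $\sum_{a\in Q}n_a^2$ over all such cubes, attained at $Q_0$. We sum~\eqref{eq:Q} over the $(2R-1)^d$ cubes meeting $Q_0$. Each $a\in Q_0$ belongs to $R^d$ of them, so the left side is at least $\kappa^{-1}R^dm$. The first term on the right is at most $(\mu+\kappa)(2R)^d\sqrt{R^dm}$.

In the second term, $a$ ranges over the concentric cube $Q_1$ of side $3R$. For $b=a+h$, at most $R^d\min(1,\sqrt d|h|/R)$ cubes contain $a$ but not $b$, and $\sum_{a\in Q_1}n_an_{a+h}\leq3^dm$ by the Cauchy--Schwarz inequality. By~\eqref{eq:eps}, this term is at most $CR^d\eps_Rm$. We fix $R$ so large that $C\eps_R\leq1/(2\kappa)$ and obtain $\sqrt m\leq C\mu$.
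\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.

\bibitem{CDS} M.~Colombo, S.~Di Marino and F.~Stra, Continuity of multimarginal optimal transport with repulsive cost, \emph{SIAM J. Math. Anal.} 51 (2019), 2903--2926.

\bibitem{CLY} J.~G.~Conlon, E.~H.~Lieb and H.-T.~Yau, The $N^{7/5}$ law for charged bosons, \emph{Comm. Math. Phys.} 116 (1988), 417--448.

\bibitem{CP} C.~Cotar and M.~Petrache, Next-order asymptotic expansion for $N$-marginal optimal transport with Coulomb and Riesz costs, \emph{Adv. Math.} 344 (2019), 137--233.

\bibitem{CL} M.~A.~Csirik and A.~Laestadius, The non-uniform electron gas, arXiv:2603.21200 (2026).

\bibitem{Evans} R.~Evans, The nature of the liquid-vapour interface and other topics in the statistical mechanics of non-uniform, classical fluids, \emph{Adv. Phys.} 28 (1979), 143--200.

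\bibitem{GS} G.~M.~Graf and D.~Schenker, On the molecular limit of Coulomb gases, \emph{Comm. Math. Phys.} 174 (1995), 215--227.

\bibitem{HR} R.~C.~Heitmann and C.~Radin, The ground state for sticky disks, \emph{J. Stat. Phys.} 22 (1980), 281--287.

\bibitem{JLM0} M.~Jex, M.~Lewin and P.~S.~Madsen, Classical density functional theory: representability and universal bounds, \emph{J. Stat. Phys.} 190 (2023); arXiv:2210.07785.

\bibitem{JLM} M.~Jex, M.~Lewin and P.~S.~Madsen, Classical density functional theory: the local density approximation, arXiv:2310.18028 (2023).

\bibitem{Keleti} T.~Keleti, A 1-dimensional subset of the reals that intersects each of its translates in at most a single point, \emph{Real Anal. Exchange} 24 (1998/99), 843--844.

\bibitem{LLS18} M.~Lewin, E.~H.~Lieb and R.~Seiringer, Statistical mechanics of the uniform electron gas, \emph{J. \'Ec. polytech. Math.} 5 (2018), 79--116.

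\bibitem{LLS20} M.~Lewin, E.~H.~Lieb and R.~Seiringer, The local density approximation in density functional theory, \emph{Pure Appl. Anal.} 2 (2020), 35--73.

\bibitem{LW} L.~H.~Loomis and H.~Whitney, An inequality related to the isoperimetric inequality, \emph{Bull. Amer. Math. Soc.} 55 (1949), 961--962.

\bibitem{Mietzsch} N.~Mietzsch, The validity of the local density approximation for smooth short range interaction potentials, arXiv:2004.12746 (2020).

\bibitem{Ruelle} D.~Ruelle, \emph{Statistical Mechanics: Rigorous Results}, Benjamin, 1969.

\bibitem{Ruelle70} D.~Ruelle, Superstable interactions in classical statistical mechanics, \emph{Comm. Math. Phys.} 18 (1970), 127--159.

\end{thebibliography}

\end{document}
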